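\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{The elliptic maximal function with arbitrary eccentricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider maximal averages over an arbitrary family of centered ellipses in the plane, with no restriction on size, orientation, or eccentricity. For $p>4$ we prove that the maximal operator given by the boundary curves and the one given by the solid ellipses have comparable norms on $L^p$, uniformly in the family. The range of $p$ is optimal. In particular, the elliptic maximal operator with eccentricity at most $N$ has norm comparable to $(\log N)^{1/p}$, and ellipses with axes in lacunary directions give a bounded operator.
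\end{abstract}

\maketitle

\section{Introduction}

By an \emph{ellipse} we mean the image $E$ of the closed unit disc under an invertible linear map $T$ of $\R^2$. Its \emph{eccentricity} is the ratio of the major axis to the minor axis. The curve $\partial E$ carries two natural probability measures. One is the normalized arc length $\lambda_E$. The other, $\sigma_E$, is the image under $T$ of the uniform probability measure $\sigma$ on $\mathbb S^1$. For a nonempty family $\fE$ of ellipses we set
\[
\fL_\fE f=\sup_{E\in\fE}|f*\lambda_E|,\qquad
\fM_\fE f=\sup_{E\in\fE}|f*\sigma_E|,
\]
and we compare these operators with their solid counterpart
\[
M_\fE f(x)=\sup_{E\in\fE}\frac1{|E|}\int_{x+E}|f|.
\]
We write $\|\cdot\|_{p\to p}\in[0,\infty]$ for the operator norm on $L^p(\R^2)$, tested on $C_c(\R^2)$.

When $\fE$ consists of discs, $\fM_\fE$ is the circular maximal operator, which is bounded for $p>2$ by Bourgain's theorem \cite{B}. The family of all ellipses with semi-axes in $[1,2]$ gives the \emph{elliptic maximal operator} of Erdo\u gan \cite{E}, which is unbounded for $p\le4$. Lee, Lee, and Oh \cite{LLO} proved that it is bounded for $p>12$, and Zahl \cite{Z} reached the optimal range $p>4$. Axis-parallel ellipses were also treated in \cite{LLO}; for them the optimal range is $p>3$ (see \cite{CGY,PYZ,CCGSYZ}, and \cite{HZ,Ch,LLO2} for axis-parallel ellipsoids in higher dimensions).

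In all these results either the eccentricity is bounded or the axes are fixed, so that $M_\fE$ is dominated by the Hardy--Littlewood or the strong maximal operator. Some restriction is unavoidable. As was pointed out in \cite{LLO}, Besicovitch's construction rules out every $L^p$ bound with $p<\infty$ once both eccentricity and orientation are free. This obstruction is already present for $M_\fE$ and has nothing to do with the singularity of the measures. Our main result says that for $p>4$ it is the only one.

\begin{thm}\label{thm:arc}
Let $4<p<\infty$. There is a constant $C$, depending only on $p$, such that every nonempty family $\fE$ of ellipses satisfies
\begin{equation}\label{e:arc}
C^{-1}\|M_\fE\|_{p\to p}\le\|\fL_\fE\|_{p\to p}\le C\|M_\fE\|_{p\to p}.
\end{equation}
\end{thm}

No invariance under dilations or rotations is assumed. By the example in \cite{E}, the second inequality fails for $1<p\le4$. The measure $\sigma_E$ gives more weight than $\lambda_E$ to the two ends of a thin ellipse, and for it we have the following.

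\begin{thm}\label{thm:aff}
Let $4<p<\infty$ and $2<q<p$. There is a constant $C$, depending only on $p$ and $q$, such that every nonempty family $\fE$ of ellipses satisfies
\begin{equation}\label{e:aff}
C^{-1}\|M_\fE\|_{p\to p}\le\|\fM_\fE\|_{p\to p}\le C\|M_\fE\|_{p/q\to p/q}^{1/q}.
\end{equation}
In particular, $\fM_\fE$ is bounded on $L^p$ for some finite $p$ if and only if $M_\fE$ is.
\end{thm}

These theorems carry the theory of Kakeya and directional maximal functions over to the curves $\partial E$. Let $\fE_N$ be the family of all ellipses of eccentricity at most $N$. It is covered by $O(N)$ linear images of $\fE_2$, so the theory for bounded eccentricity gives $\|\fM_{\fE_N}\|_{p\to p}\lesssim N^{1/p}$. We know of no better bound in the literature. The true growth is logarithmic, as in the theorems of C\'ordoba \cite{Co} and Str\"omberg \cite{St} for rectangles.

\begin{cor}\label{cor:ecc}
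For $4<p<\infty$ and $N\ge2$,
\[
\|\fL_{\fE_N}\|_{p\to p}\sim\|\fM_{\fE_N}\|_{p\to p}\sim(\log N)^{1/p}.
\]
\end{cor}

For a nonempty set $\Omega\subset\mathbb S^1$, let $\fE(\Omega)$ be the family of all ellipses which have a major axis parallel to an element of $\Omega$, and let
\[
D_\Omega f(x)=\sup_{v\in\Omega,\ t>0}\frac1{2t}\int_{-t}^t|f(x+sv)|\,ds .
\]

\begin{cor}\label{cor:dir}
Let $4<p<\infty$. Then $\|\fL_{\fE(\Omega)}\|_{p\to p}\sim\|D_\Omega\|_{p\to p}$ uniformly in $\Omega$. Both $\fL_{\fE(\Omega)}$ and $\fM_{\fE(\Omega)}$ are bounded on $L^p$ if $\Omega$ is lacunary of finite order in the sense of \cite{SS}, and their norms are $O((\log N)^{1/p})$ if $\#\Omega=N\ge2$.
\end{cor}

For the description of the sets $\Omega$ with $D_\Omega$ bounded, see \cite{Ba,KLP}.

\subsubsection*{A pointwise inequality}
Theorems \ref{thm:arc} and \ref{thm:aff} come from a single inequality, which holds for all ellipses at once.

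\begin{thm}\label{thm:pt}
There is an operator $\cG$ with $\|\cG f\|_p\le C_p\|f\|_p$ for all $4<p<\infty$ such that, for every $f\in C_c(\R^2)$, every $x\in\R^2$, every ellipse $E$, and every $q>2$,
\begin{align}
|f*\lambda_E(x)|&\le \frac{C}{|2E|}\int_{x+2E}|f|+\cG f(x),\label{e:pt1}\\
|f*\sigma_E(x)|&\le C_q\Big(\frac1{|2E|}\int_{x+2E}|f|^q\Big)^{1/q}+\cG f(x).\label{e:pt2}
\end{align}
\end{thm}

Thus the singular part of the averages is bounded on $L^p$ even when the supremum is taken over \emph{all} ellipses. Since the inequalities are pointwise, they also apply to families which depend on $x$, such as ellipses whose major axes follow a vector field.

\subsubsection*{Main ideas}
We view a thin ellipse as a pair of graphs over the horizontal axis, described by a length $\ell$, a slope $a$, and a height $h$. Smoothing $\sigma_E$ vertically at scale $h$ produces the first terms on the right of \eqref{e:pt1} and \eqref{e:pt2}. What remains has cancellation in the vertical variable, so different dyadic heights are orthogonal, and so are different slopes when $\ell$ and $h$ are fixed. Two difficulties are left.

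First, different lengths are not orthogonal. Their frequency supports are nested sectors, which may shrink to any direction, as in the theorem of Lacey and Li \cite{LL} on a single frequency annulus. We cannot simply dominate our kernels by those of \cite{LL}, because we must retain the small gain in frequency which local smoothing provides. Theorem \ref{thm:annulus} below shows that \emph{any} $L^r$ maximal estimate, $r\ge 2$, for a single length extends to all lengths with almost no loss. Its proof uses tiles, trees, and a Bessel inequality in the manner of \cite{LT,LL}, together with a simple form of the phase space projections of \cite{MTT}.

Second, the two ends of a thin ellipse are not covered by the estimates for bounded eccentricity, and they too are critical at $p=4$. After rescaling they become arcs which are close to parabolas and whose centers are far away. We slice the set of centers as in \cite{CGY,Z} and show that Zahl's Kakeya estimate for curves applies uniformly in the distance to the center.

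Apart from classical results, the proof of Theorem \ref{thm:pt} relies on two theorems: Zahl's estimate (Theorem \ref{thm:Z}) and the high frequency decay proved in \cite{LLO} (Theorem \ref{thm:LLO}). We make no claim about ellipsoids in higher dimensions, where the corresponding frequency supports are no longer nested.

\smallskip
\noindent{\bf Organization.}
In Section \ref{sec:max} we derive all the results above from Proposition \ref{prop:single} and Theorem \ref{thm:annulus}. The latter is proved in Section \ref{sec:annulus} and the former in Section \ref{sec:single}. The appendix verifies a uniformity statement for Zahl's estimate.

\smallskip
\noindent{\bf Notation.}
$M$ is the Hardy--Littlewood maximal operator on $\R^2$, and $M_i$ is the one dimensional maximal operator in $x_i$. Convolution in $x_2$ alone is denoted by $*_2$. For a linear map $T$ and a measure $\mu$ we write $\mu_T$ for the image of $\mu$ under $T$; for a function this means $K_T=|\det T|^{-1}K\circ T^{-1}$. We fix an even smooth function $\beta\ge0$, supported in $\{1/2\le|\tau|\le2\}$, with $\sum_{j\in\Z}\beta(2^{-j}\tau)=1$ for $\tau\ne0$. We put $\tilde\beta=\sum_{-2\le i\le1}\beta(2^{-i}\cdot)$, so that $\tilde\beta(\tau)=1$ for $1/4\le|\tau|\le2$. Finally, $j_+=\max(j,0)$.

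\section{Proof of maximal bounds}\label{sec:max}

Every ellipse is the image of the unit disc under exactly one of the maps
\[
T=T(\ell,a,h):\ y\mapsto(\ell y_1,\ a\ell y_1+hy_2),\qquad \ell,h>0,\quad a\in\R .
\]
For $m\ge0$ let $d\sigma^m(\omega)=\beta(2^m\omega_2)\,d\sigma(\omega)$, so that $\sigma=\sum_{m\ge0}\sigma^m$. The measure $\sigma^m$ is supported in
\[
\Gamma_m=\{\omega\in\mathbb S^1:2^{-m-1}\le|\omega_2|\le2^{1-m}\}.
\]
Let $I_m$ be the projection of $\Gamma_m$ to the first axis. Fix $\phi\in C_c^\infty(-1,1)$ with $\phi\ge0$ and $\int\phi=1$. For $j\in\Z$ we define $\psi_j$ and $K^{j,m}$ by
\[
\widehat{\psi_j}(\tau)=\beta(2^{-j}\tau)\big(1-\widehat\phi(\tau)\big),\qquad K^{j,m}=\sigma^m*_2\psi_j .
\]
If $f$ is bounded and uniformly continuous, then
\begin{equation}\label{e:decomp}
f*\sigma^m_T=f*(\sigma^m*_2\phi)_T+\sum_{j\in\Z}f*K^{j,m}_T .
\end{equation}
Indeed, $\sum_{|j|\le J}\psi_j$ is the convolution of $\delta_0-\phi$ with an approximate identity, up to an error of $L^1$ norm $O(2^{-J})$.

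With $\gamma(t)=\sqrt{1-t^2}$, the kernel $K^{j,m}$ vanishes unless $y_1\in I_m$, and there
\[
K^{j,m}(y)=\frac{\beta(2^m\gamma(y_1))}{2\pi\gamma(y_1)}\sum_\pm\psi_j(y_2\mp\gamma(y_1)).
\]
Let us set $w_j(v)=2^j(1+2^j|v|)^{-10}$ and
\[
H^{j,m}(y)=2^m\chi_{I_m}(y_1)\sum_\pm w_j(y_2\mp\gamma(y_1)),\qquad W=2^m+2^{2m-j}.
\]
We have $|\gamma^{(i)}|\lesssim2^{(2i-1)m}$ on $I_m$, and $|\psi_j^{(i)}|\lesssim\min(1,2^j)2^{ij}w_j$. Hence
\begin{equation}\label{e:kernel}
|\partial_1^iK^{j,m}|\lesssim\min(1,2^j)\,(2^jW)^iH^{j,m}\quad(i=0,1,2),\qquad\|H^{j,m}\|_1\sim2^{-m}.
\end{equation}

\subsection{The main estimates}
The first estimate concerns a single length and a single height, but all slopes. It is proved in Section \ref{sec:single}.

\begin{prop}\label{prop:single}
Let $4<r<20$. There is $\epsilon_0>0$ such that, for $j\in\Z$ and $m\ge0$,
\[
\Big\|\sup_{\ell,h\in[1,2],\ a\in\R}\big|g*K^{j,m}_{T(\ell,a,h)}\big|\Big\|_r\lesssim2^{-\epsilon_0(|j|+m)}\|g\|_r .
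\]
\end{prop}

The second, proved in Section \ref{sec:annulus}, has nothing to do with ellipses. For a function $\kappa$ on $\R^2$, $k\in\Z$, and $a\in\R$, put
\[
\kappa_{k,a}(y)=2^{-k}\kappa(2^{-k}y_1,\,y_2-ay_1),
\]
and let $\mathbb A=\{\xi\in\R^2:1/8\le|\xi_2|\le4\}$.

\begin{thm}\label{thm:annulus}
Let $2\le r<\infty$, $D\ge1$, and $A>0$. Let $\cK$ be a family of $C^1$ functions $\kappa$ with $\supp\widehat\kappa\subset\mathbb A$ and
\begin{equation}\label{e:hyp1}
|\kappa(y)|+|\partial_1\kappa(y)|\le D(1+|y|)^{-4}.
\end{equation}
Suppose that, for all $g\in L^r(\R^2)$,
\begin{equation}\label{e:hyp2}
\Big\|\sup_{\kappa\in\cK,\ a\in\R}|g*\kappa_{0,a}|\Big\|_r\le A\|g\|_r .
\end{equation}
If $f\in L^2$, $|f|\le1$, and $\supp\widehat f\subset\mathbb A$, then for $\epsilon>0$ and $0<\alpha\le1$,
\begin{equation}\label{e:annulus}
\Big|\Big\{\sup_{\kappa\in\cK,\ k\in\Z,\ a\in\R}|f*\kappa_{k,a}|>\alpha\Big\}\Big|
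\le C_{\epsilon,r}\Big(\frac D\alpha\Big)^{\epsilon}\Big(\frac A\alpha\Big)^r\|f\|_2^2 .
\end{equation}
\end{thm}

Together they control the operators
\[
\cG_{j,m}f=\sup_{\ell,h>0,\ a\in\R}\big|f*K^{j,m}_{T(\ell,a,h)}\big|,
\]
in which the supremum runs over all ellipses.

\begin{prop}\label{prop:global}
Let $4<p<\infty$. There is $\epsilon_1>0$ such that $\|\cG_{j,m}f\|_p\lesssim2^{-\epsilon_1(|j|+m)}\|f\|_p$ for $j\in\Z$ and $m\ge0$.
\end{prop}

\begin{proof}
By real interpolation it suffices to prove, for every $p>4$, the bound with $|F|^{1/p}$ on the right when $|f|\le\chi_F$. Choose $4<r<\min(p,20)$. Let $\cK$ consist of the functions
\[
\kappa(y)=2^{-j}K^{j,m}_{T(\ell,0,h)}(y_1,2^{-j}y_2),\qquad\ell,h\in[1,2].
\]
Their Fourier transforms are supported in $\{1/4\le|\xi_2|\le2\}$. By \eqref{e:kernel}, the condition \eqref{e:hyp1} holds with $D=C2^{3m+5|j|}$. By Proposition \ref{prop:single} and a dilation in $x_2$, the condition \eqref{e:hyp2} holds with $A=C2^{-\epsilon_0(|j|+m)}$.

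For $\nu\in\Z$ let $\widehat{f_\nu}(\xi)=\tilde\beta(2^{\nu-j}\xi_2)\widehat f(\xi)$, so that $\sum_\nu\|f_\nu\|_2^2\lesssim|F|$. Multiplying $f$ by a small absolute constant, we may assume $|f_\nu|\le1$ and $\cG_{j,m}f\le1$. If $2^\nu\le h<2^{\nu+1}$, then $f*K^{j,m}_T=f_\nu*K^{j,m}_T$. The dilation $x_2\mapsto2^{j-\nu}x_2$ turns each such $K^{j,m}_T$ into a kernel $\kappa_{k,a'}$ with $\kappa\in\cK$, and it moves the Fourier support of $f_\nu$ into $\mathbb A$. Applying Theorem \ref{thm:annulus} for each $\nu$ and summing, we get
\[
|\{\cG_{j,m}f>\alpha\}|\lesssim D^\epsilon A^r\alpha^{-r-\epsilon}|F|,\qquad0<\alpha\le1 .
\]
We take $\epsilon<\min(p-r,\epsilon_0/5)$ and integrate against $\alpha^{p-1}d\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pt}}
We may assume $f\ge0$. By Proposition \ref{prop:global}, $\cG_0=\sum_{j,m}\cG_{j,m}$ is bounded on $L^p$ for $4<p<\infty$. If $0\le\theta_m\le1$, then \eqref{e:decomp} gives
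\begin{equation}\label{e:weights}
\sum_m\theta_m\,f*\sigma^m_T\le f*\Big(\sum_m\theta_m\,\sigma^m*_2\phi\Big)_T+\cG_0f .
\end{equation}
Note that $\sigma^m*_2\phi(y)\lesssim2^m\chi_{I_m}(y_1)\chi_{B(0,2)}(y)$. For $\theta_m=1$, the kernel in parentheses is therefore $O(\gamma(y_1)^{-1})$ and supported in $B(0,2)\cap\{|y_1|\le1\}$. It belongs to $L^{q'}$ for every $q>2$, and H\"older's inequality gives \eqref{e:pt2} with $\cG_0$ in place of $\cG$.

For \eqref{e:pt1}, we call $E$ \emph{wide} if its horizontal extent is at least its vertical extent. This means $\ell^2\ge a^2\ell^2+h^2$, so $|a|\le1$ and $h\le\ell$. The curve $u\mapsto T(\cos u,\sin u)$ then has length comparable to $\ell$ and speed $O(\ell|\sin u|+h)$. Thus
\begin{equation}\label{e:compare}
\lambda_E\lesssim\sum_m2^{-m}\sigma^m_T+\frac h\ell\,\sigma_E .
\end{equation}
To the sum we apply \eqref{e:weights} with $\theta_m=2^{-m}$; now the kernel in parentheses is $O(\chi_{B(0,2)})$. To the last term we apply \eqref{e:pt2} with $q=3$. Since $2E\subset B(0,3\ell)$ and $|2E|\sim\ell h$,
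\[
\frac h\ell\Big(\frac1{|2E|}\int_{x+2E}f^3\Big)^{1/3}\lesssim\Big(\frac h\ell\Big)^{2/3}\big(M(f^3)(x)\big)^{1/3}\le\big(M(f^3)(x)\big)^{1/3}.
\]
The remaining ellipses become wide when the coordinates are interchanged. If $\cG_0'$ denotes the conjugate of $\cG_0$ by this interchange, the theorem holds with
\[
\cG f=C\big(\cG_0|f|+\cG_0'|f|+(M(|f|^3))^{1/3}\big).
\]

\subsection{Proof of Theorems \ref{thm:arc} and \ref{thm:aff}}
By scaling, $M_{\{2E:E\in\fE\}}$ and $M_\fE$ have the same norm on each $L^p$, and this norm is at least $1$. So the upper bounds follow from Theorem \ref{thm:pt}.

For the lower bounds let $E$ be wide. For $|t|\le\ell$,
\[
\frac1h\int_{-h}^h|f(x_1-t,\,x_2-at-v)|\,dv\lesssim M_2f\big(x_1-t,\ x_2-at-h\gamma(t/\ell)\big).
\]
We average in $t$. On the upper half of $\partial E$ we have $d\lambda_E\gtrsim\ell^{-1}dt$, so
\[
\frac1{|E|}\int_{x+E}|f|\lesssim(M_2f)*\lambda_E(x).
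\]
Interchanging the coordinates for the other ellipses, we obtain $M_\fE f\lesssim\fL_\fE(M_1f+M_2f)$. The function $M_1f+M_2f$ is lower semicontinuous, hence an increasing limit of functions in $C_c$. This proves the lower bound in \eqref{e:arc}, in fact for every $p>1$. The one in \eqref{e:aff} follows because $\lambda_E\lesssim\sigma_E$ by \eqref{e:compare}.

\subsection{Proof of Corollaries \ref{cor:ecc} and \ref{cor:dir}}
An ellipse is contained in a centered parallelogram of comparable area with one side parallel to its major axis and the other parallel to a coordinate axis. This gives the second of the inequalities
\[
D_\Omega f\lesssim M_{\fE(\Omega)}f\lesssim D_\Omega(M_1f+M_2f),
\]
and the first follows by letting the minor axis tend to zero. Hence $M_{\fE(\Omega)}$ and $D_\Omega$ have comparable norms on $L^s$ for $1<s<\infty$.

If $\Omega$ is lacunary of finite order, then $D_\Omega$ is bounded on $L^s$ for all $s>1$ \cite{NSW,SS}. If $\#\Omega=N$, Katz's theorem \cite{K} (see also \cite{ASV}) gives $\|D_\Omega\|_{L^2\to L^{2,\infty}}\lesssim(\log N)^{1/2}$. Interpolation with $L^\infty$ yields $\|D_\Omega\|_{s\to s}\lesssim(\log N)^{1/s}$ for $s>2$. Corollary \ref{cor:dir} now follows from \eqref{e:arc} and from \eqref{e:aff} with $2<q<p/2$.

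If $\Omega$ consists of about $N$ equally spaced directions, then $M_{\fE_N}f\lesssim M_{\fE(\Omega)}f$, and we get the upper bounds in Corollary \ref{cor:ecc} in the same way. The Perron tree construction (see \cite{Ke}) provides an open set $F$ with $|F|\lesssim1/\log N$ such that $M_{\fE_N}\chi_F\gtrsim1$ on a set of measure $\gtrsim1$. Thus $\|M_{\fE_N}\|_{p\to p}\gtrsim(\log N)^{1/p}$, which gives the lower bounds.

\section{A single annulus estimate}\label{sec:annulus}

In this section we prove Theorem \ref{thm:annulus}. We may assume $\epsilon<1/2$. The set in \eqref{e:annulus} is a union of open sets, so we may also assume that $\cK$ is countable.

Fix a real even Schwartz function $\varphi$ with $\widehat\varphi=1$ on $[-1,1]$ and $\supp\widehat\varphi\subset[-2,2]$. We define
\[
S_{k,a}f(x)=\int f(x_1-v,\,x_2-av)\,2^{-k}\varphi(2^{-k}v)\,dv,\qquad S_k=S_{k,0}.
\]
The multiplier of $S_{k,a}$ is $\widehat\varphi(2^k(\xi_1+a\xi_2))$.

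Let $C_*=C_*(\epsilon)$ be a large constant, and let $Q=2^q$ be the smallest power of $2$ with $Q\ge C_*D/\alpha$. We set
\[
L=Q^2=2^J,\qquad\eta=D/Q\le\alpha/C_* .
\]
Errors of the form $O(\eta)$ below have absolute constants, so they are much smaller than $\alpha$.

We replace every $\kappa\in\cK$ by $\kappa_{q,0}$. This does not change the supremum in \eqref{e:annulus}. Also, by a dilation in $x_1$, the estimate \eqref{e:hyp2} holds with $\kappa_{k,a}$ in place of $\kappa_{0,a}$ for each fixed $k$. Put $\tilde\kappa=S_1\kappa$. From \eqref{e:hyp1} we have $\|\partial_1\kappa\|_1\lesssim\eta$ for the new kernels, and
\begin{equation}\label{e:kappa}
\begin{gathered}
\|\kappa-\tilde\kappa\|_1+\int_{\R^2\setminus[-L,L]^2}|\tilde\kappa|\lesssim\eta,\\
\|\tilde\kappa\|_\infty\lesssim1,\qquad\|\tilde\kappa\|_1\lesssim D,\qquad\int|y_1\kappa(y)|\,dy\lesssim DQ .
\end{gathered}
\end{equation}
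The Fourier transform of $\tilde\kappa_{k,a}$ is supported in $\{|\xi_1+a\xi_2|\le2^{-k},\ |\xi_2|\le4\}$. In particular, for $d\ge1$,
\begin{equation}\label{e:freq}
|a|\le d2^{-k}\quad\Longrightarrow\quad\supp\widehat{\tilde\kappa_{k,a}}\subset\{|\xi_1|\le5d2^{-k}\}.
\end{equation}

\subsection{A single direction}
We first treat kernels whose slopes converge to $0$ as their lengths increase.

\begin{lem}\label{lem:direction}
If $g\in L^2$ and $|g|\le\|\varphi\|_1$, then
\[
\Big|\Big\{\sup_{\kappa\in\cK,\ k\in\Z,\ |a|\le Q2^{-k}}|g*\kappa_{k,a}|>\frac\alpha2\Big\}\Big|\lesssim J\Big(\frac A\alpha\Big)^r\|g\|_2^2 .
\]
\end{lem}

\begin{proof}
For a function $G$ of one variable, set
\[
V_{\kappa,b}G(v)=\int\kappa(y)G(v-y_2-by_1)\,dy,\qquad VG=\sup_{\kappa\in\cK,\ b\in\R}|V_{\kappa,b}G| .
\]
We claim that $\|VG\|_r\le A\|G\|_r$. To see this, apply \eqref{e:hyp2} to $g_n(x)=\zeta(x_1/n)G(x_2)$, where $0\ne\zeta\in C_c(\R)$. As $n\to\infty$, we have $g_n*\kappa_{0,b}(nx_1,x_2)\to\zeta(x_1)V_{\kappa,b}G(x_2)$, and Fatou's lemma gives the claim. From now on $V_{\kappa,b}$ and $V$ act in the variable $x_2$.

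Let $|a|\le Q2^{-k}$ and $G_k=(S_{k-J}-S_{k+2J})g$. Since $5Q\le2^J$, \eqref{e:freq} shows that $S_{k-J}\tilde\kappa_{k,a}=\tilde\kappa_{k,a}$. By \eqref{e:kappa},
\[
g*\kappa_{k,a}=G_k*\kappa_{k,a}+(S_{k+2J}g)*\kappa_{k,a}+O(\eta).
\]
Since $|\partial_1S_{k+2J}g|\lesssim2^{-k}L^{-2}$, we have
\begin{align*}
(S_{k+2J}g)*\kappa_{k,a}(x)&=\int\kappa(y)\,S_{k+2J}g(x_1-2^ky_1,\ x_2-y_2-2^kay_1)\,dy\\
&=S_{k+2J}V_{\kappa,2^ka}\,g(x)+O(DQL^{-2}).
\end{align*}
The error is $O(\eta)$, and the main term is $O(M_1Vg(x))$. Consequently, on the set in question,
\[
\alpha^r\lesssim\sum_k\sup_{\kappa,a}|G_k*\kappa_{k,a}|^r+(M_1Vg)^r .
\]
The integral of the right side is $O(A^r\sum_k\|G_k\|_r^r+A^r\|g\|_r^r)$. The functions $G_k$ and $g$ are bounded and $r\ge2$, so we may replace $\|\cdot\|_r^r$ by $\|\cdot\|_2^2$. Finally, $\sum_k\|G_k\|_2^2\lesssim J\|g\|_2^2$ by Plancherel's theorem.
\end{proof}

\subsection{Tiles}
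A \emph{tile} is a triple $t=(k,a,z)\in\Z\times\R\times\R^2$. We call $z$ its center, and we attach to it the parallelogram and the mass
\begin{gather*}
R_t=\{x:|x_1-z_1|\le2^kL,\ |x_2-z_2-a(x_1-z_1)|\le L\},\\
e(t)=\frac1{|R_t|}\int_{R_t}|S_{k,a}f|^2 .
\end{gather*}
Note that $e(t)\lesssim1$. The concentric dilate of $R_t$ by a factor $d$ is denoted by $dR_t$.

We say that $t$ is \emph{large} if $|f*\kappa_{k,a}(z)|>\alpha$ for some $\kappa\in\cK$. The set in \eqref{e:annulus} is the set of centers of large tiles. Since $f*\tilde\kappa_{k,a}=(S_{k,a}f)*\tilde\kappa_{k,a}$, it follows from \eqref{e:kappa} that a large tile satisfies
\[
\alpha\lesssim2^{-k}\int_{R_t}|S_{k,a}f|\lesssim L^2e(t)^{1/2}.
\]
As $\alpha^2\ge C_*^2/L$, this gives
\begin{equation}\label{e:floor}
e(t)\ge2L^{-5}\quad\text{for every large tile $t$}.
\end{equation}

For $d\ge1$ and tiles $s=(k,a,z)$, $t'=(k',a',z')$, we write $s\prec_dt'$ if
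\[
2^k\le d2^{k'},\qquad|a-a'|\le d2^{-k},\qquad z\in dR_{t'} .
\]
We also set $e_d(s)=\sup\{e(t'):s\prec_dt'\}$. This is nondecreasing in $d$, and $e(s)\le e_d(s)\lesssim1$.

\begin{lem}\label{lem:tops}
For each $\mu\ge L^{-5}$ there is a countable set $\cS_\mu$ of tiles such that
\begin{equation}\label{e:bessel}
\sum_{t\in\cS_\mu}|R_t|\lesssim\mu^{-1}\|f\|_2^2,
\end{equation}
and such that, whenever $e_d(s)>\mu$, we have $s\prec_{400d}t$ for some $t\in\cS_\mu$.
\end{lem}

\begin{proof}
We say that $t=(k,a,z)$ and $t'=(k',a',z')$ \emph{interact} if
\[
|a-a'|\le2^{7-\min(k,k')}\quad\text{and}\quad2R_t\cap2R_{t'}\ne\emptyset .
\]
We first show that \eqref{e:bessel} holds for any finite set $\cS$ of tiles of mass greater than $\mu$, no two of which interact.

Let $\beta_\circ$ be a real smooth function supported in $\{1/16\le|\tau|\le8\}$ and equal to $1$ for $1/8\le|\tau|\le4$. Let $P_t$ be the operator with multiplier $\widehat\varphi(2^k(\xi_1+a\xi_2))\beta_\circ(\xi_2)$. Then $P_tf=S_{k,a}f$. Put $g_t=\chi_{R_t}P_tf$, so that $|g_t|\lesssim\chi_{R_t}$ and $\|g_t\|_2^2>\mu|R_t|$. We have
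\begin{equation}\label{e:X}
X:=\sum_{t\in\cS}\|g_t\|_2^2=\Big\langle f,\sum_{t\in\cS}P_tg_t\Big\rangle\le\|f\|_2\Big\|\sum_{t\in\cS}P_tg_t\Big\|_2 .
\end{equation}
If $k'\le k$ and $P_{t'}P_t\ne0$, then $|a-a'|\le2^{6-k'}$. Let $\cS(t)$ be the set of $t'\in\cS\setminus\{t\}$ with $k'\le k$ and $|a-a'|\le2^{6-k'}$. Any two tiles in $\cS(t)\cup\{t\}$ satisfy the first condition for interaction. Hence the sets $R_{t'}$, $t'\in\cS(t)$, are disjoint from one another and from $2R_t$.

In the variables $\zeta=(2^k(\xi_1+a\xi_2),\xi_2)$, the multiplier of $P_{t'}P_t$ for $t'\in\cS(t)$ is
\[
\widehat\varphi(\zeta_1)\,\widehat\varphi\big(2^{k'-k}\zeta_1+2^{k'}(a'-a)\zeta_2\big)\,\beta_\circ(\zeta_2)^2 .
\]
Its support and its derivatives are uniformly bounded. So the kernel of $P_{t'}P_t$ is $O(w_{k,a})$, where $w(y)=(1+|y|)^{-7}$. Therefore
\[
\sum_{t'\in\cS(t)}|\langle P_{t'}P_tg_t,g_{t'}\rangle|\lesssim\int_{(2R_t)^c}w_{k,a}*\chi_{R_t}\lesssim L^{-5}|R_t|\le\|g_t\|_2^2 .
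\]
It follows that $\|\sum_tP_tg_t\|_2^2\lesssim X$. By \eqref{e:X} we get $X\lesssim\|f\|_2^2$, which gives \eqref{e:bessel} for $\cS$.

In particular, $k$ is bounded above on the tiles of mass greater than $\mu$. We go through the values of $k$ in decreasing order. At each step we add a maximal set of tiles of mass greater than $\mu$, with that value of $k$, which interact neither with each other nor with the tiles chosen earlier. By what we have shown, each step adds finitely many tiles, and the resulting set $\cS_\mu$ satisfies \eqref{e:bessel}.

Now suppose that $s=(k_s,a_s,z_s)\prec_dt'$ and $e(t')>\mu$. Then $t'$ interacts with some $t\in\cS_\mu$ with $k\ge k'$ (possibly $t=t'$). Hence $2^{k_s}\le d2^k$, and
\[
|a_s-a|\le d2^{-k_s}+2^{7-k'}\le129\,d2^{-k_s}.
\]
Comparing with a point of $2R_t\cap2R_{t'}$, we also see that $dR_{t'}\subset(2+129(d+2))R_t$. Thus $s\prec_{400d}t$.
\end{proof}

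\subsection{Trees}
The next lemma replaces $f$, on a tree of tiles, by a function with small $L^2$ norm. Lemma \ref{lem:direction} can then be applied.

\begin{lem}\label{lem:tree}
Let $1\le d\le Q$ and $\mu>0$, and let $t$ be a tile. Let $\cT$ be a set of large tiles $s$ with $s\prec_dt$ and $e_{40d}(s)\le\mu$. Then the centers of the tiles in $\cT$ form a set of outer measure
\[
O\big(J(A/\alpha)^r\mu\,d^2|R_t|\big).
\]
\end{lem}

\begin{proof}
The hypotheses and definitions are invariant under translations and under the shears $x\mapsto(x_1,x_2-bx_1)$. So we may assume $t=(k_0,0,0)$. By taking increasing unions, we may also assume that $k$ is bounded below on $\cT$. Every $s=(k,a,z)\in\cT$ satisfies $|a|\le d2^{-k}$ and
\[
R_s\subset3dR_t=:B_1\times B_2 .
\]
For $u\in\R$ we define
\[
\rho(u)=\frac1{20d}\inf_{(k,a,z)\in\cT}\Big(2^k+\frac{|u-z_1|}L\Big),\qquad\theta_n(u)=\beta(2^{-n}\rho(u)).
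\]
The function $\rho$ has a positive lower bound, and its Lipschitz constant is at most $1/(20L)$. We have $\sum_n\theta_n=1$, and the sets $U_n=\{\theta_n\ne0\}$ have bounded overlap. Let
\[
g(x)=\chi_{B_1\times B_2}(x)\sum_{n\in\Z}\theta_n(x_1)S_nf(x),
\]
so that $|g|\le\|\varphi\|_1$. We will show that
\begin{gather}
\|g\|_2^2\lesssim\mu\,d^2|R_t|,\label{e:gsize}\\
(f-g)*\kappa_{k,a}(z)=O(\eta)\quad\text{for }(k,a,z)\in\cT,\ \kappa\in\cK .\label{e:gapprox}
\end{gather}
By \eqref{e:gapprox}, all the centers lie in the set of Lemma \ref{lem:direction}, and then \eqref{e:gsize} completes the proof.

\smallskip
\noindent\emph{Proof of \eqref{e:gsize}.}
On $B_1$ we have $\rho\le2^{k_0-2}$, so $U_n$ meets $B_1$ only if $n<k_0$. We cover $U_n\cap B_1$ by boundedly overlapping intervals $[u-2^nL,u+2^nL]$ with $u\in U_n\cap B_1$. On such an interval $\rho\sim2^n$. Hence these intervals have bounded overlap as $n$ varies too, and they lie in $2B_1$. We cover $B_2$ by boundedly overlapping intervals $[v-L,v+L]$ with $v\in B_2$. The tiles $t'=(n,0,(u,v))$ obtained in this way satisfy
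\[
\|g\|_2^2\lesssim\sum_{t'}e(t')|R_{t'}|,\qquad\sum_{t'}|R_{t'}|\lesssim d^2|R_t| .
\]
For each of them $\rho(u)<2^{n+1}$, so there is $s=(k,a,z)\in\cT$ with
\[
2^k+|u-z_1|/L<40d\,2^n .
\]
Since $|a|\le d2^{-k}$ and $|z_2-v|\le4dL$, we have $s\prec_{40d}t'$. Thus $e(t')\le\mu$, and \eqref{e:gsize} follows.

\smallskip
\noindent\emph{Proof of \eqref{e:gapprox}.}
Let $s=(k,a,z)\in\cT$ and $K(y)=\tilde\kappa_{k,a}(z-y)$. Let $n_0$ be the largest integer with $2^{n_0}\le2^k/(5d)$. By \eqref{e:freq}, $S_nK=K$ for $n\le n_0$. For $y\in R_s$ we have $\rho(y_1)\le2^k/(10d)$, so $\theta_n(y_1)=0$ for $n>n_0$. Therefore $f-g$ agrees on $R_s$ with $\sum_{n\le n_0}\theta_n(f-S_nf)$. Both functions are bounded, and $\int_{R_s^c}|K|\lesssim\eta$. Using \eqref{e:kappa} and the symmetry of $S_n$, we get
\begin{align*}
(f-g)*\kappa_{k,a}(z)&=\sum_{n\le n_0}\int K\theta_n(f-S_nf)+O(\eta)\\
&=\sum_{n\le n_0}\int f\cdot\big(\theta_nS_nK-S_n(\theta_nK)\big)+O(\eta).
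\end{align*}
The commutator at the point $y$ equals
\[
\int2^{-n}\varphi(2^{-n}v)\big(\theta_n(y_1)-\theta_n(y_1-v)\big)K(y_1-v,y_2)\,dv,
\]
and
\[
|\theta_n(y_1)-\theta_n(y_1-v)|\lesssim L^{-1}2^{-n}|v|\,\big(\chi_{U_n}(y_1)+\chi_{U_n}(y_1-v)\big).
\]
Since $K=S_{n_0}K$, we have $|K(y_1-v,y_2)|\lesssim(1+2^{-n_0}|v|)^2K^*(y)$, where
\[
K^*(y)=\int2^{-n_0}(1+2^{-n_0}|v'|)^{-2}|K(y_1-v',y_2)|\,dv' .
\]
We use this bound for the term with $\chi_{U_n}(y_1)$, and Fubini's theorem for the other term. For $n\le n_0$ this gives
\[
\|\theta_nS_nK-S_n(\theta_nK)\|_1\lesssim L^{-1}\int_{U_n\times\R}(K^*+|K|).
\]
The sum over $n$ is $O(\|K\|_1/L)=O(D/L)=O(\eta)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:annulus}}
Let $d_i=2^{14i}$ and $i_0=\lfloor\epsilon J/14\rfloor$. Then $d_{i_0}\le L^\epsilon\le Q$, and $i_0\ge1$ if $C_*$ is large. Let $s$ be a large tile. By \eqref{e:floor},
\[
2L^{-5}\le e_{d_0}(s)\le\dots\le e_{d_{i_0}}(s)\lesssim1 .
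\]
Since $i_0\gtrsim\epsilon\log L$, there is $i<i_0$ with $e_{d_{i+1}}(s)\le C_\epsilon e_{d_i}(s)$. Let $\mu$ be the power of $2$ with $\mu<e_{d_i}(s)\le2\mu$, so that $L^{-5}\le\mu\lesssim1$. Lemma \ref{lem:tops} gives $t\in\cS_\mu$ with $s\prec_dt$ for $d=400d_i$. As $40d\le d_{i+1}$, we also have $e_{40d}(s)\le2C_\epsilon\mu$.

We group the large tiles according to $(i,\mu,t)$ and apply Lemma \ref{lem:tree} to each group. There are $O(J^2)$ pairs $(i,\mu)$. By \eqref{e:bessel}, the set in \eqref{e:annulus} has measure at most
\[
C_\epsilon'\sum_{i,\mu}\sum_{t\in\cS_\mu}J\Big(\frac A\alpha\Big)^r\mu L^{2\epsilon}|R_t|\lesssim_\epsilon J^3L^{2\epsilon}\Big(\frac A\alpha\Big)^r\|f\|_2^2 .
\]
Since $L\sim_\epsilon(D/\alpha)^2$ and $\epsilon$ is arbitrary, this proves \eqref{e:annulus}.

\section{Single scale estimates}\label{sec:single}

It remains to prove Proposition \ref{prop:single}. Throughout this section $T=T(\ell,a,h)$, and every supremum over $a$ is understood to run also over $\ell,h\in[1,2]$. We first consider the slopes $|a|\le W$. For these we prove an $L^4$ estimate with an $\epsilon$-loss and an $L^{20}$ estimate with a gain in $j$. We then pass to all slopes by orthogonality.

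\subsection{Arcs with distant centers}
For a function $F$ on an interval $I$, let $F^\delta=\{(t,v):t\in I,\ |v-F(t)|\le\delta\}$. We use the following case of \cite[Theorem 1.11]{Z}.

\begin{thm}[Zahl]\label{thm:Z}
Let $I$ be a compact interval, and let $\cF\subset C^\infty(I)$ be bounded in $C^i(I)$ for every $i$. Suppose that
\begin{equation}\label{e:forbid}
\|F-\tilde F\|_{C^3(I)}\le C_0\sum_{i=0}^3|F^{(i)}(t)-\tilde F^{(i)}(t)|,\qquad F,\tilde F\in\cF,\quad t\in I .
\end{equation}
For each $\epsilon>0$ there is $\delta_0>0$ with the following property. If $0<\delta<\delta_0$, and $\cF'\subset\cF$ has at most $\rho/\delta$ elements in each ball of $C^3(I)$ of radius $\rho\ge\delta$, then
\begin{equation}\label{e:Z}
\Big\|\sum_{F\in\cF'}\chi_{F^\delta}\Big\|_{4/3}\le\delta^{-\epsilon}(\delta\,\#\cF')^{3/4}.
\end{equation}
\end{thm}

The number $\delta_0$ can be chosen to depend only on $\epsilon$, $I$, $C_0$, and the bounds in $C^i(I)$. We deduce this from the statement above in Appendix \ref{app}.

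Let $I=[0,1/16]$ and $\Lambda\ge1$. For $c=(c_1,c_2)$ with $c_1\ge1$, let $\cF(c)$ be the set of functions on $I$ of the form
\begin{equation}\label{e:conic}
F(t)=c_2+b(t-c_1)-\theta\sqrt{R^2-(t-c_1)^2},\qquad b\in\R,\quad\theta>0,\quad R>c_1,
\end{equation}
which satisfy
\begin{equation}\label{e:bounds}
|F|,\ |F'|\le\Lambda,\qquad\Lambda^{-1}\le F''\le\Lambda,\qquad\Lambda^{-1}\le|F'''|\le\Lambda\quad\text{on }I .
\end{equation}
Their graphs are elliptic arcs with center $c$. A supremum over the empty set is taken to be $0$.

\begin{lem}\label{lem:arcs}
For $\epsilon>0$, $0<\delta<1$, and $c_1\ge1$,
\[
\int_\R\Big(\sup_{F\in\cF(c)}\frac1\delta\int_{F^\delta}|G|\Big)^4dc_2\le C_{\Lambda,\epsilon}\,c_1\,\delta^{-\epsilon}\|G\|_4^4 .
\]
\end{lem}

\begin{proof}
We may assume that $\delta$ is small. Fix $c_1$ and let $\cF=\bigcup_{c_2}\cF(c)$. Differentiating \eqref{e:conic}, we get
\begin{equation}\label{e:derivs}
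F''=\frac{\theta R^2}{(R^2-(t-c_1)^2)^{3/2}},\qquad F'''=\frac{3(t-c_1)F''}{R^2-(t-c_1)^2}.
\end{equation}
So $P=(F'')^{-2/3}$ is a quadratic polynomial, which is the classical characterization of conics, and its vertex is at $c_1$. We write it as
\[
P(t)=p_0+p_1\Big(t-\frac{t^2}{2c_1}\Big).
\]
Since $1/2\le1-t/c_1\le1$ on $I$, the pair $(p_0,p_1)$ is obtained from $(P(t),P'(t))$, for any $t\in I$, by a linear map of bounded norm. By \eqref{e:bounds}, $P\sim1$ and $p_0,p_1$ are bounded. Hence $\cF$ is bounded in every $C^i(I)$. Moreover, for $F,\tilde F\in\cF$ and $t\in I$,
\[
\|F''-\tilde F''\|_{C^1}\lesssim|p_0-\tilde p_0|+|p_1-\tilde p_1|\lesssim|F''(t)-\tilde F''(t)|+|F'''(t)-\tilde F'''(t)| .
\]
Integrating twice from $t$ gives \eqref{e:forbid}. All the constants depend on $\Lambda$ only, and not on $c_1$.

From \eqref{e:conic} and \eqref{e:derivs} one checks that
\[
\frac{c_2}{c_1}=\frac{F(0)}{c_1}+F'(0)-\frac{3F''(0)^2}{F'''(0)} .
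\]
Thus $c_2/c_1$ is a bounded Lipschitz function of $F\in\cF\subset C^3(I)$, uniformly in $c_1$. We divide its range into $O(1/\delta)$ consecutive intervals of length $\delta$. For the $i$-th interval we choose a corresponding $F_i$, if there is one, for which $X_i=\delta^{-1}\int_{F_i^\delta}|G|$ is at least half as large as possible. The integral in the lemma is then $O(c_1\delta\sum_iX_i^4)$.

We split the indices into residue classes modulo a large constant. Each class, and every subset of it, satisfies the counting hypothesis of Theorem \ref{thm:Z}. By \eqref{e:Z} and H\"older's inequality, the sum of any $n$ of the $X_i$ in one class is at most $\delta^{-1-\epsilon}(\delta n)^{3/4}\|G\|_4$. So the $n$-th largest of them is at most $\delta^{-\epsilon}(\delta n)^{-1/4}\|G\|_4$. It follows that $\delta\sum_iX_i^4\lesssim\delta^{-4\epsilon}\log(1/\delta)\|G\|_4^4$.
\end{proof}

\begin{lem}\label{lem:positive}
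For $4\le r\le\infty$ and $\epsilon>0$,
\[
\Big\|\sup_{|a|\le W}|g|*H^{j,m}_T\Big\|_r\lesssim_\epsilon2^{\epsilon j_+}2^{-(1-4/r)m}\|g\|_r .
\]
\end{lem}

\begin{proof}
The case $r=\infty$ follows from \eqref{e:kernel}. By interpolation we may assume $r=4$.

\smallskip
\noindent\emph{The case $j\le m$.}
Here $2^j\gamma\lesssim1$ on $I_m$, so
\[
H^{j,m}_T(y)\lesssim2^m\chi_{[-2,2]}(y_1)\,w_j(y_2-ay_1).
\]
Hence $H^*=\sup_{|a|\le W}H^{j,m}_T$ satisfies $\|H^*\|_1\lesssim2^m(1+2^jW)\lesssim2^{3m}$. By H\"older's inequality, $(|g|*H^{j,m}_T)^4\lesssim2^{-3m}|g|^4*H^*$, and the estimate follows.

\smallskip
\noindent\emph{The case $j>m\ge2$.}
Now $2^m\le W\le2^{m+1}$. We have $h^{-1}w_j(\cdot/h)\lesssim w_j$, and $w_j$ is dominated by a rapidly convergent sum of translates of $2^j\chi_{[-2^{-j},2^{-j}]}$. So it suffices to bound
\begin{equation}\label{e:N}
\sup_{|a|\le2^{m+1}}2^j\int_{|v|\le2^{-j}}\int_{\Gamma_m}|g(x-T\omega-(0,v))|\,d\sigma(\omega)\,dv .
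\end{equation}
By reflections we may restrict the integral to $\omega_1,\omega_2>0$.

We rescale by $x\mapsto c=(2^{2m}x_1,2^mx_2)$, which does not affect the operator norm, and we denote the rescaled function by $G$. The arc $x-T\omega$ becomes part of the graph of \eqref{e:conic} with
\[
R=2^{2m}\ell,\qquad b=2^{-m}a,\qquad\theta=2^mh/R .
\]
The thickness becomes $\delta=2^{m-j}$, and $d\sigma\sim2^{-m}dt$. On the arc, the variable $\tau=t-c_1+R=R(1-\omega_1)$ lies in $[1/8,8]$. For $1/16\le\tau\le9$, since $R\ge16$, we have
\[
c_1-t\sim2^{2m},\qquad R^2-(t-c_1)^2=\tau(2R-\tau)\sim2^{2m},\qquad\theta\sim2^{-m}.
\]
By \eqref{e:derivs}, it follows that $|F'|\lesssim1$ and $F''\sim|F'''|\sim1$ in this range.

We cover the plane by essentially disjoint translates $S=o_S+(I\times[0,1])$. Each thickened arc meets $O(1)$ of them. If it meets $S$, then $1/16\le\tau\le9$ above $S$. After translation by $-o_S$, the function $F$ therefore belongs to $\cF(c')$, where $c'=c-o_S$, the constant $\Lambda$ is absolute, and $1\le c_1'\le2^{2m+1}$. With $G_S=(G\chi_S)(\cdot+o_S)$, the integral in $c$ of the fourth power of \eqref{e:N} is at most a constant times
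\[
2^{-4m}\sum_S\int_1^{2^{2m+1}}\!\!\int_\R\Big(\sup_{F\in\cF(c')}\frac1\delta\int_{F^\delta}|G_S|\Big)^4dc_2'\,dc_1' .
\]
By Lemma \ref{lem:arcs}, this is $O(\delta^{-\epsilon}\sum_S\|G_S\|_4^4)=O(\delta^{-\epsilon}\|G\|_4^4)$, as required.

\smallskip
\noindent\emph{The case $j>m$ and $m\le1$.}
We again reduce to \eqref{e:N}, and we may assume that $j$ is large. It suffices to bound the maximal average over the $2^{-j}$-neighborhoods of the curves $\partial E$, with $E$ in a compact family. Given $E_0$ and $y_0\in\partial E_0$, there is a linear map which takes $E_0$ to the disc of radius $3/2$ and $y_0$ to a point $3\omega/2$ with $\omega_2=1/4$. This $\omega$ is interior to $\Gamma_2$. If $E$ is close to $E_0$, the same map takes the part of the neighborhood of $\partial E$ near $y_0$ into a vertical $C2^{-j}$-neighborhood of one of the arcs in the case $m=2$. Linear changes of variables preserve operator norms, so the estimate follows by compactness.
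\end{proof}

\subsection{Decay at high frequencies}
The following is proved in \cite[Section 2.2]{LLO}, for every exponent greater than $12$, as the main step toward the maximal bound there.

\begin{thm}[Lee--Lee--Oh]\label{thm:LLO}
Let $\fE$ be the family of ellipses with semi-axes in $[1,2]$. Then $\fM_\fE$ is bounded on $L^{20}$, and there is $c_0\in(0,1)$ such that $\|\fM_\fE g\|_{20}\lesssim2^{-c_0n}\|g\|_{20}$ whenever $n\ge0$ and $\supp\widehat g\subset\{2^{n-1}\le|\xi|\le2^{n+1}\}$.
\end{thm}

By summation, the last estimate also holds when $\supp\widehat g\subset\{|\xi|\ge2^{n}\}$. The family $\fE$ has nonempty interior, and $GL_2(\R)$ acts transitively on ellipses. So linear changes of variables extend the theorem to any compact family of ellipses.

\begin{lem}\label{lem:gain}
If $j>m$, then $\big\|\sup_{|a|\le W}|g*K^{j,m}_T|\big\|_{20}\lesssim2^{5m-c_0j}\|g\|_{20}$.
\end{lem}

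\begin{proof}
We split $[-W,W]$ into $O(2^m)$ unit intervals. By a shear, it suffices to prove the bound $2^{4m-c_0j}$ for $|a|\le1$. We may replace $\widehat g$ by $\tilde\beta(2^{-j}\xi_2)\widehat g$. Moreover,
\[
|g*K^{j,m}_T|\lesssim M_2\Big(\sup_{|a|\le1}|g*\sigma^m_T|\Big).
\]
We write $\sigma^m_T=u_T\,\sigma_T$, where $u_T(y)$ is $\beta(2^m(T^{-1}y)_2)$ multiplied by a fixed cutoff function. Then $|\widehat{u_T}(\zeta)|\lesssim2^{4m}(1+|\zeta|)^{-4}$ uniformly in $T$. By Fourier inversion,
\[
|g*\sigma^m_T|\lesssim2^{4m}\int(1+|\zeta|)^{-4}\big|(e^{-i\zeta\cdot}g)*\sigma_T\big|\,d\zeta .
\]
For $|\zeta|\le2^{j-4}$, the Fourier transform of $e^{-i\zeta\cdot}g$ is supported in $\{|\xi|\ge2^{j-4}\}$, and we use the decay estimate in Theorem \ref{thm:LLO}. The remaining $\zeta$ contribute $O(2^{4m-2j})$ by the $L^{20}$ bound.
\end{proof}

\subsection{Proof of Proposition \ref{prop:single}}
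We may assume that $g$ is a Schwartz function. For $n\in\Z$ let
\[
\Delta_n=\big\{\xi:\ |\xi_1/(W\xi_2)+n|\le1,\ \ 2^{j-3}\le|\xi_2|\le2^{j+2}\big\},
\]
and let $\mathfrak B_n$ be the best constant in
\[
\Big\|\sup_{|a|\le W}|g*K^{j,m}_T|\Big\|_r\le\mathfrak B_n\|g\|_r,\qquad\supp\widehat g\subset\Delta_n .
\]
Choose $\chi\in C_c^\infty(-1,1)$ with $\sum_i\chi(\cdot+i)=1$, and set
\[
\widehat{g_i}(\xi)=\chi\big(\xi_1/(W\xi_2)+i\big)\,\tilde\beta(2^{-j}\xi_2)\,\widehat g(\xi).
\]
Then $g*K^{j,m}_T=\sum_ig_i*K^{j,m}_T$. The multipliers have bounded overlap, and they are linear images of one fixed bump function. Interpolation between $L^2$ and $L^\infty$ therefore gives $\sum_i\|g_i\|_r^r\lesssim\|g\|_r^r$. We have
\[
\sup_{a\in\R}|g*K^{j,m}_T|\le\sum_{n\in\Z}\Big(\sum_{i\in\Z}\sup_{|a-iW|\le W}|g_{i+n}*K^{j,m}_T|^r\Big)^{1/r}.
\]
A shear reduces the term with indices $(i,n)$ to the case $i=0$. Hence the norm in Proposition \ref{prop:single} is $O(\sum_n\mathfrak B_n)$.

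We claim that, for every $\epsilon>0$,
\begin{equation}\label{e:Bn}
\mathfrak B_n\lesssim_\epsilon(1+|n|)^{-2}\min(1,2^j)\,2^{\epsilon j_+}2^{-(1-4/r)m}.
\end{equation}
For $|n|\le3$ this follows from \eqref{e:kernel} and Lemma \ref{lem:positive}. For $|n|\ge4$ we use the variables
\[
\zeta=\big((\xi_1+nW\xi_2)/(2^jW),\ 2^{-j}\xi_2\big),
\]
in which $\Delta_n$ is a fixed set and
\[
\xi_1+a\xi_2=2^jW\big(\zeta_1+(a/W-n)\zeta_2\big).
\]
Let $\tilde\chi(\zeta)$ be a fixed bump function which equals $1$ on $\Delta_n$ and is supported where $|\zeta_1|\le2|\zeta_2|$ and $|\zeta_2|\sim1$. For $|a|\le W$, the function $\widehat{\Psi_a}=-(\xi_1+a\xi_2)^{-2}\tilde\chi$ and its $\zeta$-derivatives are $O((2^jW|n|)^{-2})$. So $|\Psi_a|\lesssim(2^jW|n|)^{-2}\Psi$, where $\Psi\ge0$ does not depend on $a$ and $\|\Psi\|_1\le1$. Since $(\partial_1+a\partial_2)K_T=\ell^{-1}(\partial_1K)_T$ for any $K$, we obtain from \eqref{e:kernel} that, when $\supp\widehat g\subset\Delta_n$,
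\[
|g*K^{j,m}_T|=\ell^{-2}\big|g*\Psi_a*(\partial_1^2K^{j,m})_T\big|\lesssim|n|^{-2}\min(1,2^j)\,(|g|*\Psi)*H^{j,m}_T .
\]
Lemma \ref{lem:positive} now gives \eqref{e:Bn}.

Summing \eqref{e:Bn} in $n$ proves the proposition for $j\le m$. Let $j>m$. We interpolate between Lemma \ref{lem:gain} and the case $r=4$ of Lemma \ref{lem:positive}. This gives $\mathfrak B_n\lesssim2^{5m-c_1j}$ for all $n$, with some $c_1=c_1(r)>0$. Since $\sum_n\min(X,(1+|n|)^{-2}Y)\lesssim(XY)^{1/2}$, combining this with \eqref{e:Bn} yields
\[
\sum_n\mathfrak B_n\lesssim_\epsilon\min\big(2^{\epsilon j-(1-4/r)m},\ 2^{3m-c_1j/4}\big).
\]
We take a geometric mean of the two bounds, with a weight on the second small enough that the exponent of $2^m$ stays negative. We then choose $\epsilon$ so small that the exponent of $2^j$ is negative too. This completes the proof.

\appendix

\section{Uniformity in Theorem \ref{thm:Z}}\label{app}

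Suppose that $\delta_0$ cannot be chosen uniformly. Then there are $\epsilon>0$, families $\cF_i$ ($i\ge1$) which satisfy the hypotheses with common constants, numbers $\delta_i\le2^{-i}$, and sets $\cF_i'\subset\cF_i$ which satisfy the counting hypothesis at scale $\delta_i$ but violate \eqref{e:Z}. Let $\Lambda\ge1$ be a common bound for the $C^3$ norms, and put
\[
\cF=\bigcup_{i\ge1}\{2^{-i}(10\Lambda+F):F\in\cF_i\}.
\]
This family is bounded in every $C^k(I)$. Two of its members with the same index satisfy \eqref{e:forbid}. Two members with indices $i<i'$ differ by at least $2^{-i}\Lambda$ at every point, while their distance in $C^3$ is $O(2^{-i}\Lambda)$. So $\cF$ satisfies \eqref{e:forbid} with some constant.

The image of $\cF_i'$ in $\cF$ satisfies the counting hypothesis at scale $2^{-i}\delta_i$. For large $i$ we may apply Theorem \ref{thm:Z} to the single family $\cF$, with $\epsilon/2$ in place of $\epsilon$. Undoing the vertical dilation, we get
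\[
\Big\|\sum_{F\in\cF_i'}\chi_{F^{\delta_i}}\Big\|_{4/3}\le(2^{-i}\delta_i)^{-\epsilon/2}(\delta_i\,\#\cF_i')^{3/4}\le\delta_i^{-\epsilon}(\delta_i\,\#\cF_i')^{3/4}.
\]
This contradicts the choice of $\cF_i'$.

\end{document}
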